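\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\def\bF{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\GL{\mathrm{GL}}
\def\PG{\mathrm{PG}}
\def\PGL{\mathrm{PGL}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}

\title{Counting the conics in webs and squabs over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alnajjarine and Lavrauw determined, orbit by orbit, how many conics of each type lie in a web or a squab of conics in $\PG(2,q)$. They deduced that these numbers classify squabs and almost classify webs. We give a short proof that covers all orbits and all $q$ at once. For a squab, the numbers are obtained by counting the zeros of the quadratic, the bilinear and the Hermitian form defined by a single symmetric matrix. For a web, they follow from those for squabs by one double count. We also find an additional exceptional pair of webs for $q=2$.
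\end{abstract}

\noindent\textbf{Keywords:} Veronese Surface, Linear Systems, Webs of Conics, Squabs of Conics, Hermitian Curves, Finite Fields.

\section{Introduction}

The conics of $\PG(2,q)$ form a projective space of dimension five. Its lines, planes, solids and hyperplanes are the \emph{pencils}, \emph{nets}, \emph{webs} and \emph{squabs} of conics. Their classification under $\PGL(3,q)$ began with Dickson's work on pencils \cite{dickson}. By duality, squabs and webs correspond to points and lines of the space $\PG(5,q)$ spanned by the Veronese surface, and Lavrauw and Popiel \cite{lines} showed that these lines fall into fifteen orbits.

\medskip

A natural invariant of a linear system is the number of conics of each type that it contains. This is the \emph{hyperplane-orbit distribution} of the dual subspace. Alnajjarine and Lavrauw \cite{webs} computed it for every squab and every web. They concluded that it is a complete invariant for squabs, and for webs up to one pair of orbits. They also found that the number of singular conics in a web depends only on the number of points of its line on the secant variety. Their proof takes the orbits in turn. For webs it consists of nineteen lemmas, which use explicit factorisations, point counts on cubic surfaces, and flag counts with conic planes and tangent planes.

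\medskip

Some relations with the \emph{point-orbit distribution} of the dual subspace are known. For even $q\geq4$, a double count in \cite[Section 2]{solids} relates the line pairs of a pencil to its base points, and \cite{codes} proves that a net has as many double lines as its plane has points in the nucleus plane. More generally, Schmidt \cite{schmidt} computed the eigenvalues of the association schemes of quadratic and of symmetric bilinear forms, using character sums, recurrences and generalised Krawtchouk polynomials. Together with Delsarte's MacWilliams transform \cite{delsarte}, these eigenvalues express either distribution linearly in the other. So the existence of such a relation is not new. Our contribution is a direct elementary derivation, which uses none of these results.

\medskip

The idea is to count factorisations of singular conics. If a squab is given by a symmetric matrix $M$, then it contains the product of two linear forms $\ell$ and $m$ exactly when $\ell^TMm=0$. Taking $m=\ell$, then $m$ arbitrary, then $m$ conjugate to $\ell$, gives three standard counts, and these settle squabs. A hyperplane contains either one or all of the points of a line, and this settles webs. No orbit representatives are needed for either step. As in \cite{webs}, the classification \cite{lines} is taken as known. We use it only to evaluate the formulas on the named orbits and to see which orbits share a distribution.

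\medskip

Section \ref{pre} fixes the notation. Squabs are treated in Section \ref{squabs} and webs in Section \ref{webs}, where Theorems \ref{formula}, \ref{main} and \ref{cubic} give the main results of \cite{webs}. Two statements of \cite{webs} need a small correction, given in Remarks \ref{remsquab} and \ref{remweb}. The distributions of all webs are listed in the Appendix.

\section{Preliminaries}\label{pre}

The facts on conics and Hermitian forms recalled here can be found in \cite{hirsch,bose}. The notation for orbits is that of \cite{webs}.

\subsection{Linear systems of conics}

A \emph{conic} is a nonzero quadratic form $f=\sum_{0\leq i\leq j\leq2}f_{ij}X_iX_j$ over $\Fq$, up to scalars. Linear forms are also nonzero and taken up to scalars, and we identify them with their columns of coefficients. A bar denotes conjugation in $\bF_{q^2}$. A conic is one of the following:
\begin{itemize}
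\item a \emph{double line} $\ell^2$, with $q+1$ points;
\item a \emph{real pair} $\ell m$, where $\ell\neq m$ are defined over $\Fq$, with $2q+1$ points;
\item an \emph{imaginary pair} $\ell\bar\ell$, where $\ell\neq\bar\ell$ are defined over $\bF_{q^2}$, with one point;
\item a \emph{non-singular} conic, with $q+1$ points.
\end{itemize}
The singular conics of a web are the $\Fq$-points of its \emph{associated cubic surface}, the zero locus of the discriminant on the web.

A Hermitian form of rank $\rho$ over $\bF_{q^2}$ is equivalent to $X_0^{q+1}+\dots+X_{\rho-1}^{q+1}$. Its number of zeros in $\PG(2,q^2)$ is therefore
\begin{equation}\label{herm}
q^2+1,\qquad q^3+q^2+1,\qquad q^3+1\qquad\text{for }\rho=1,2,3.
\end{equation}
Indeed, the norm takes each value in $\Fq^*$ exactly $q+1$ times, so $X_0^{q+1}+X_1^{q+1}$ has $q+1$ zeros on $\PG(1,q^2)$. This gives $1+(q+1)q^2$ zeros for $\rho=2$ and $(q+1)+(q^2-q)(q+1)$ for $\rho=3$.

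\subsection{The Veronese surface in $\PG(5,q)$}

We regard the points of $\PG(5,q)$ as nonzero symmetric $3\times3$ matrices $M=(M_{ij})$ up to scalars. The points of rank one form the \emph{Veronese surface} $\cV(\Fq)$, and those of rank at most two form its \emph{secant variety}. The pairing
\[
\langle f,M\rangle=\sum_{i\leq j}f_{ij}M_{ij}
\]
identifies each conic $f$ with the hyperplane $\langle f,\cdot\rangle=0$. The conics whose hyperplanes contain a given point form a squab, and those whose hyperplanes contain a given line form a web. Every squab and every web arises in this way.

In a product $\ell m$ of linear forms, $X_i^2$ has coefficient $\ell_im_i$, and $X_iX_j$ with $i<j$ has coefficient $\ell_im_j+\ell_jm_i$. Hence, in every characteristic and also over $\bF_{q^2}$,
\begin{equation}\label{key}
\langle \ell m,M\rangle=\ell^TMm.
\end{equation}

\subsection{The group action}

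Let $K\cong\PGL(3,q)$ be the group of projectivities $M\mapsto AMA^T$ with $A\in\GL(3,q)$. Two linear systems are projectively equivalent exactly when their subspaces lie in the same $K$-orbit. The four types of conics give four orbits of hyperplanes, denoted by $\cH_1$, $\cH_{2,r}$, $\cH_{2,i}$, $\cH_3$ in the order listed above. There are also four orbits of points. The points of rank one form $\cP_1$, those of rank three form $\cP_3$, and those of rank two split as follows.
\begin{itemize}
\item For $q$ odd, a point $M$ of rank two lies in $\cP_{2,e}$ or $\cP_{2,i}$ according as $X^TMX$ is a real or an imaginary pair. These are the usual \emph{exterior} and \emph{interior} points. To see this, move $M$ into the plane $M_{02}=M_{12}=M_{22}=0$, where the tangents to $\cV(\Fq)$ are the lines $s^2M_{00}+2stM_{01}+t^2M_{11}=0$.
\item For $q$ even, $\cP_{2,n}$ is the \emph{nucleus plane}, which consists of the points with zero diagonal. The other points of rank two form $\cP_{2,s}$.
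\end{itemize}
For a subspace $W$, let $h_j=h_j(W)$ be the number of hyperplanes of $\cH_j$ containing $W$, and let $r_j=r_j(W)$ be the number of points of $\cP_j$ in $W$. The \emph{hyperplane-orbit distribution} of $W$ is $OD_4(W)=[h_1,h_{2,r},h_{2,i},h_3]$. Its \emph{point-orbit distribution} $OD_0(W)$ is $[r_1,r_{2,e},r_{2,i},r_3]$ for $q$ odd and $[r_1,r_{2,n},r_{2,s},r_3]$ for $q$ even. We write $r_2$ for the total number of points of rank two in $W$, and put
\[
\eps=\eps(W)=\begin{cases} r_{2,e}-r_{2,i}&\text{for $q$ odd},\\ q\,r_{2,n}&\text{for $q$ even}.\end{cases}
\]
Each of $r_1$, $r_2$, $\eps$ is the sum of its values at the points of $W$. Together with $\dim W$, these three numbers determine $OD_0(W)$.

\begin{Theorem}[Lavrauw and Popiel \cite{lines}]\label{LP}
For every prime power $q$, the group $K$ has exactly fifteen orbits on the lines of $\PG(5,q)$. Their representatives and point-orbit distributions are given by the first three columns of Table \ref{odd} for $q$ odd, and of Table \ref{even} for $q$ even.
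\end{Theorem}

\section{Squabs of conics}\label{squabs}

In this section the subspace is a single point, so exactly one of $r_1,r_2,r_3$ equals $1$ and the others vanish.

\begin{Theorem}\label{points}
For every $q$ and every point $P$ of $\PG(5,q)$,
\begin{align}
h_1&=q+1+q\eps,\label{p1}\\
h_1+2h_{2,r}&=(q+1)(q^2+q+1)+q^2\big(r_2+(q+1)r_1\big),\label{p2}\\
h_1+2h_{2,i}&=q^3+1+q^2\big(r_2-(q-1)r_1\big).\label{p3}
\end{align}
Consequently $OD_4(P)$ is as in Table \ref{tabpoints}.
\end{Theorem}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
Orbit&$q$&$OD_4(P)$\\ \midrule
$\cP_1$&any&$[q+1,\frac{2q^3+3q^2+q}{2},\frac{q^2-q}{2},q^4-q^2]$\\
$\cP_{2,e}$&odd&$[2q+1,\frac{q^3+3q^2}{2},\frac{q^3+q^2-2q}{2},q^4-q^2]$\\
$\cP_{2,i}$&odd&$[1,\frac{q^3+3q^2+2q}{2},\frac{q^3+q^2}{2},q^4-q^2]$\\
$\cP_{2,n}$&even&$[q^2+q+1,\frac{q^3+2q^2+q}{2},\frac{q^3-q}{2},q^4-q^2]$\\
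$\cP_{2,s}$&even&$[q+1,\frac{q^3+3q^2+q}{2},\frac{q^3+q^2-q}{2},q^4-q^2]$\\
$\cP_3$&any&$[q+1,\frac{q^3+2q^2+q}{2},\frac{q^3-q}{2},q^4]$\\ \bottomrule
\end{tabular}
\caption{The conics in a squab.}\label{tabpoints}
\end{table}

\begin{proof}
Let $M$ represent $P$.

(i) By \eqref{key}, $h_1$ is the number of zeros of $X^TMX$ in $\PG(2,q)$. For $q$ odd this form is a conic, with $q+1$, $2q+1$, $1$, $q+1$ points for $P$ in $\cP_1$, $\cP_{2,e}$, $\cP_{2,i}$, $\cP_3$ respectively. For $q$ even it equals $(\sum_i\sqrt{M_{ii}}\,X_i)^2$, so it has $q^2+q+1$ zeros if $P\in\cP_{2,n}$ and $q+1$ otherwise. This is \eqref{p1}.

(ii) As $(\ell,m)$ runs through the ordered pairs of linear forms over $\Fq$, the product $\ell m$ gives each double line once and each real pair twice. By \eqref{key}, $h_1+2h_{2,r}$ is the number of pairs with $\ell^TMm=0$. Each $m$ allows $q+1$ choices of $\ell$, and $q^2$ more if $Mm=0$. The number of $m$ with $Mm=0$ is $q+1$, $1$, $0$ for $M$ of rank $1$, $2$, $3$. This is \eqref{p2}.

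(iii) As $\ell$ runs through the linear forms over $\bF_{q^2}$, the product $\ell\bar\ell$ gives each double line once and each imaginary pair twice. By \eqref{key}, $h_1+2h_{2,i}$ is the number of zeros of $X^TM\bar X$ in $\PG(2,q^2)$. Since $M$ is symmetric with entries in $\Fq$, this form is Hermitian, of the same rank as $M$. So \eqref{herm} gives \eqref{p3}.

The value of $h_3$ follows because a squab has $q^4+q^3+q^2+q+1$ conics.
\end{proof}

The next statements can be read from Table \ref{tabpoints}. The rank of a squab means the rank of its point.

\begin{Corollary}\label{corsquab}
Two squabs with the same hyperplane-orbit distribution are projectively equivalent. A squab has $q^4$ non-singular conics if its rank is three, and $q^4-q^2$ otherwise. Squabs of rank one or three have $q+1$ double lines, and the number of double lines separates the two classes of rank two.
\end{Corollary}

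\begin{Remark}\label{remsquab}\normalfont
For $q$ odd, the pair $(h_1,h_3)$ already determines the class of a squab. This is stated for all $q$ in \cite[Corollary 3.1(ii)]{webs}, but for $q$ even both $\cP_1$ and $\cP_{2,s}$ give $(q+1,q^4-q^2)$. One needs $h_{2,r}$ or $h_{2,i}$ to separate them.
\end{Remark}

\section{Webs of conics}\label{webs}

A standard double count reduces webs to squabs.

\begin{Lemma}\label{sum}
For every line $L$ of $\PG(5,q)$ and every orbit $\cH_j$,
\[
q\,h_j(L)=\sum_{P\in L}h_j(P)-|\cH_j|.
\]
\end{Lemma}

\begin{proof}
The sum counts the pairs $(P,H)$ with $H\in\cH_j$ and $P\in L\cap H$. A hyperplane contributes $q+1$ if it contains $L$, and $1$ otherwise.
\end{proof}

\begin{Theorem}\label{formula}
For every $q$ and every line $L$ of $\PG(5,q)$,
\begin{align}
h_1&=1+\eps,\label{l1}\\
h_1+2h_{2,r}&=q^2+q+1+q\big(r_2+(q+1)r_1\big),\label{l2}\\
h_1+2h_{2,i}&=q^2-q+1+q\big(r_2-(q-1)r_1\big),\label{l3}\\
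h_3&=q^3-q^2+qr_3.\label{l4}
\end{align}
Two lines have the same hyperplane-orbit distribution if and only if they have the same point-orbit distribution. The distributions of the fifteen orbits are as in Tables \ref{odd} and \ref{even}.
\end{Theorem}

\begin{proof}
Counting all linear forms over $\Fq$, all ordered pairs of them, and all linear forms over $\bF_{q^2}$ gives
\begin{equation}\label{totals}
|\cH_1|=q^2+q+1,\quad |\cH_1|+2|\cH_{2,r}|=(q^2+q+1)^2,\quad |\cH_1|+2|\cH_{2,i}|=q^4+q^2+1.
\end{equation}
Sum each of \eqref{p1}--\eqref{p3} over the $q+1$ points of $L$, subtract the corresponding total in \eqref{totals}, and divide by $q$. By Lemma \ref{sum}, this gives \eqref{l1}--\eqref{l3}. Half the sum and half the difference of \eqref{l2} and \eqref{l3} are
\begin{equation}\label{sumdiff}
h_1+h_{2,r}+h_{2,i}=q^2+1+q(r_1+r_2),\qquad h_{2,r}-h_{2,i}=q+q^2r_1.
\end{equation}
The first of these gives \eqref{l4}, since a web has $q^3+q^2+q+1$ conics and $r_1+r_2+r_3=q+1$.

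Thus $OD_0(L)$ determines $OD_4(L)$. Conversely, \eqref{l1} and \eqref{sumdiff} recover $\eps$, $r_1$ and $r_2$ from $OD_4(L)$. The last column of each table is obtained by substituting the third column in \eqref{l1}--\eqref{l4}.
\end{proof}

To separate orbits with equal distributions we use a test from \cite{webs}. For a point $P$ of rank two, let $\ell$ span the kernel of its matrix, and let $H(P)$ be the hyperplane of the double line $\ell^2$. Geometrically, $H(P)$ is the member of $\cH_1$ containing the conic of $\cV(\Fq)$ whose plane passes through $P$. The map $P\mapsto H(P)$ commutes with $K$.

\begin{Lemma}\label{test}
Let $P$ be a point of rank two on a line $L$. Then $L\subset H(P)$ if $L$ belongs to $o_{10}$, $o_{16,1}$ or $o_{16,3}$, and $L\not\subset H(P)$ if $L$ belongs to $o_{14,1}$ or $o_{15,1}$.
\end{Lemma}

\begin{proof}
On the representatives of these orbits, each point $P$ of rank two has a zero row, say row $j$, so $H(P)$ is the hyperplane $M_{jj}=0$. For $o_{10}$ we have $j=2$, and for $o_{16,1}$ and $o_{16,3}$ we have $j=0$. In these cases $M_{jj}$ vanishes on the whole line. On the representatives of $o_{14,1}$ and $o_{15,1}$, no diagonal entry vanishes identically.
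\end{proof}

\begin{Theorem}\label{main}
Two webs of conics in $\PG(2,q)$ with the same hyperplane-orbit distribution are projectively equivalent, unless their orbits form one of the pairs
\[
\{o_{15,1},o_{16,1}\}\ \ (q\text{ odd}),\qquad \{o_{15,1},o_{16,3}\}\ \ (q\text{ even}),\qquad \{o_{10},o_{14,1}\}\ \ (q=2).
\]
The two orbits of each pair have the same distribution, and Lemma \ref{test} distinguishes them.
\end{Theorem}

\begin{proof}
By Theorems \ref{LP} and \ref{formula}, it suffices to find the repeated entries in the column $OD_0$ of each table. These are $[0,1,0,q]$ for $q$ odd, $[0,0,1,q]$ for $q$ even, and $[0,0,q+1,0]=[0,0,3,q-2]$ for $q=2$. They give the three pairs.
\end{proof}

\begin{Remark}\label{remweb}\normalfont
The third pair is not listed in \cite{webs}, although the tables there also give $[1,6,4,4]$ for both orbits when $q=2$. For $q>2$, Theorem \ref{main} is exactly the theorem stated in \cite{webs}.
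\end{Remark}

\begin{Theorem}\label{cubic}
A line of $\PG(5,q)$ has exactly $i$ points on the secant variety if and only if the cubic surface of its web has $q^2+iq+1$ points. The only values that occur are $i\in\{0,1,2,3,q+1\}$.
\end{Theorem}

\begin{proof}
The first assertion is the first equation of \eqref{sumdiff}. The second holds because the determinant restricts to a binary cubic form on the line, possibly zero.
\end{proof}

\section{Conclusion}

The same argument applies to every linear system of conics. Put $[n]=(q^n-1)/(q-1)$ for $n\in\mathbb Z$, and let $W$ be a subspace of projective dimension $d\leq4$. A hyperplane not containing $W$ meets it in $[d]$ points, so Lemma \ref{sum} becomes
\[
q^dh_j(W)=\sum_{P\in W}h_j(P)-[d]\,|\cH_j|.
\]
Since $[2][d+1]-[3][d]=q^d[2-d]$, Theorem \ref{points} and \eqref{totals} give
\begin{align*}
h_1&=[2-d]+q^{1-d}\eps,\\
h_1+2h_{2,r}&=(q^2+q+1)[2-d]+q^{2-d}\big(r_2+(q+1)r_1\big),\\
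h_1+2h_{2,i}&=(q^2-q+1)[2-d]+q^{2-d}\big(r_2-(q-1)r_1\big).
\end{align*}
Hence $OD_0(W)$ and $OD_4(W)$ determine each other in every dimension. For nets ($d=2$) we obtain $h_3=r_3$, and for $q$ even the equality $h_1=r_{2,n}$ of \cite{codes}. For pencils ($d=3$) we obtain $h_{2,r}-h_{2,i}=r_1-1$, as in \cite{solids}.

\appendix
\section*{Appendix}

A representative is written as $(M_{00},M_{01},M_{02},M_{11},M_{12},M_{22})$, with $(x,y)$ running through $\PG(1,q)$. The parameters lie in $\Fq$ and are chosen separately for each row. The quadratic $v\lambda^2+uv\lambda-1$ and the cubic $\lambda^3+\gamma\lambda^2-\beta\lambda+\alpha$ are irreducible over $\Fq$. For $q$ odd, $\delta$ is a non-square, and $-v$ is a square for $o_{15,1}$ and a non-square for $o_{15,2}$.

\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Orbit&Representative&$OD_0(L)$&$OD_4(L)$\\ \midrule
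$o_5$&$(x,0,0,y,0,0)$&$[2,\frac{q-1}{2},\frac{q-1}{2},0]$&$[1,2q^2+q,0,q^3-q^2]$\\
$o_6$&$(x,y,0,0,0,0)$&$[1,q,0,0]$&$[q+1,\frac{3q^2+q}{2},\frac{q^2-q}{2},q^3-q^2]$\\
$o_{8,1}$&$(x,0,0,y,0,-y)$&$[1,1,0,q-1]$&$[2,\frac{2q^2+3q-1}{2},\frac{q-1}{2},q^3-q]$\\
$o_{8,2}$&$(x,0,0,y,0,-\delta y)$&$[1,0,1,q-1]$&$[0,\frac{2q^2+3q+1}{2},\frac{q+1}{2},q^3-q]$\\
$o_9$&$(x,0,y,y,0,0)$&$[1,0,0,q]$&$[1,q^2+q,0,q^3]$\\
$o_{10}$&$(vx,y,0,x+uy,0,0)$&$[0,\frac{q+1}{2},\frac{q+1}{2},0]$&$[1,q^2+q,q^2,q^3-q^2]$\\
$o_{12,1}$&$(0,x,0,0,y,0)$&$[0,q+1,0,0]$&$[q+2,\frac{2q^2+q-1}{2},\frac{2q^2-q-1}{2},q^3-q^2]$\\
$o_{13,1}$&$(0,x,0,y,0,-y)$&$[0,2,0,q-1]$&$[3,\frac{q^2+3q-2}{2},\frac{q^2+q-2}{2},q^3-q]$\\
$o_{13,2}$&$(0,x,0,y,0,-\delta y)$&$[0,1,1,q-1]$&$[1,\frac{q^2+3q}{2},\frac{q^2+q}{2},q^3-q]$\\
$o_{14,1}$&$(x,0,0,-(x+y),0,y)$&$[0,3,0,q-2]$&$[4,\frac{q^2+4q-3}{2},\frac{q^2+2q-3}{2},q^3-2q]$\\
$o_{14,2}$&$(x,0,0,-\delta(x+y),0,y)$&$[0,1,2,q-2]$&$[0,\frac{q^2+4q+1}{2},\frac{q^2+2q+1}{2},q^3-2q]$\\
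$o_{15,1}$&$(vy,x,0,ux+y,0,x)$&$[0,1,0,q]$&$[2,\frac{q^2+2q-1}{2},\frac{q^2-1}{2},q^3]$\\
$o_{15,2}$&$(vy,x,0,ux+y,0,x)$&$[0,0,1,q]$&$[0,\frac{q^2+2q+1}{2},\frac{q^2+1}{2},q^3]$\\
$o_{16,1}$&$(0,0,x,x,y,0)$&$[0,1,0,q]$&$[2,\frac{q^2+2q-1}{2},\frac{q^2-1}{2},q^3]$\\
$o_{17}$&$(\alpha^{-1}x,y,0,\beta y-\gamma x,x,y)$&$[0,0,0,q+1]$&$[1,\frac{q^2+q}{2},\frac{q^2-q}{2},q^3+q]$\\ \bottomrule
\end{tabular}
\caption{Lines of $\PG(5,q)$ and the conics in their webs, $q$ odd.}\label{odd}
\end{table}

\begin{table}[H]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Orbit&Representative&$OD_0(L)$&$OD_4(L)$\\ \midrule
$o_5$&$(x,0,0,y,0,0)$&$[2,0,q-1,0]$&$[1,2q^2+q,0,q^3-q^2]$\\
$o_6$&$(x,y,0,0,0,0)$&$[1,1,q-1,0]$&$[q+1,\frac{3q^2+q}{2},\frac{q^2-q}{2},q^3-q^2]$\\
$o_{8,1}$&$(x,0,0,y,0,y)$&$[1,0,1,q-1]$&$[1,\frac{2q^2+3q}{2},\frac{q}{2},q^3-q]$\\
$o_{8,3}$&$(x,0,0,0,y,0)$&$[1,1,0,q-1]$&$[q+1,q^2+q,0,q^3-q]$\\
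$o_9$&$(x,0,y,y,0,0)$&$[1,0,0,q]$&$[1,q^2+q,0,q^3]$\\
$o_{10}$&$(vx,y,0,x+uy,0,0)$&$[0,0,q+1,0]$&$[1,q^2+q,q^2,q^3-q^2]$\\
$o_{12,1}$&$(0,x,0,0,y,0)$&$[0,q+1,0,0]$&$[q^2+q+1,\frac{q^2+q}{2},\frac{q^2-q}{2},q^3-q^2]$\\
$o_{12,3}$&$(0,x,0,x+y,y,0)$&$[0,1,q,0]$&$[q+1,\frac{2q^2+q}{2},\frac{2q^2-q}{2},q^3-q^2]$\\
$o_{13,1}$&$(0,x,0,y,0,y)$&$[0,1,1,q-1]$&$[q+1,\frac{q^2+2q}{2},\frac{q^2}{2},q^3-q]$\\
$o_{13,3}$&$(0,x,0,x+y,0,y)$&$[0,0,2,q-1]$&$[1,\frac{q^2+3q}{2},\frac{q^2+q}{2},q^3-q]$\\
$o_{14,1}$&$(x,0,0,x+y,0,y)$&$[0,0,3,q-2]$&$[1,\frac{q^2+4q}{2},\frac{q^2+2q}{2},q^3-2q]$\\
$o_{15,1}$&$(vy,x,0,ux+y,0,x)$&$[0,0,1,q]$&$[1,\frac{q^2+2q}{2},\frac{q^2}{2},q^3]$\\
$o_{16,1}$&$(0,0,x,x,y,0)$&$[0,1,0,q]$&$[q+1,\frac{q^2+q}{2},\frac{q^2-q}{2},q^3]$\\
$o_{16,3}$&$(0,0,x,x,y,y)$&$[0,0,1,q]$&$[1,\frac{q^2+2q}{2},\frac{q^2}{2},q^3]$\\
$o_{17}$&$(\alpha^{-1}x,y,0,\beta y+\gamma x,x,y)$&$[0,0,0,q+1]$&$[1,\frac{q^2+q}{2},\frac{q^2-q}{2},q^3+q]$\\ \bottomrule
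\end{tabular}
\caption{Lines of $\PG(5,q)$ and the conics in their webs, $q$ even.}\label{even}
\end{table}

\end{document}
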